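\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{maininner}{Theorem}
\newenvironment{main}[1]{\renewcommand\themaininner{#1}\maininner}{\endmaininner}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathscr G}
\newcommand{\Pc}{\mathscr P}
\newcommand{\Ang}{\mathrm{Ang}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Convex cellulations and similarity structures]{Convex cellulations of negatively curved surfaces and similarity structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex geodesic cellulation of a closed surface has a dual surface, glued from Euclidean polygons that are defined up to scale. We prove that in negative curvature this duality is a bijection. For every metric of negative curvature, every triangulated similarity surface with cone angles greater than $2\pi$ is dual to exactly one weighted convex cellulation. The case of a hyperbolic metric and a flat cone metric is the Alexandrov-type theorem of Fillastre and Prosanov, which describes the balanced cellulations.

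We then deduce an Alexandrov theorem for polyhedral surfaces in Minkowski space that are equivariant under similarities, a global Cauchy theorem on negatively curved surfaces, and a minimum principle for balanced cellulations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main statements}

The normals to a convex polyhedron in $\R^3$ cut the round sphere into convex polygons. Give each edge $e$ of this cellulation a weight $w_e$, the length of the corresponding edge of the polyhedron. Then at every vertex
\begin{equation}\label{eq:balance}
\sum_{e} w_e u_e=0,
\end{equation}
where the $u_e$ are the unit tangent vectors of the edges leaving that vertex. A cellulation with such weights is called \emph{balanced}. Condition \eqref{eq:balance} provides for each vertex a Euclidean polygon with outer normals $u_e$ and side lengths $w_e$. These polygons fit together into a flat cone metric, the \emph{dual metric}. In this language Alexandrov's theorem \cite{Ale} recovers the cellulation from its dual metric.

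Fillastre and Prosanov found the corresponding statement in higher genus. Throughout, $S$ is a closed connected oriented surface of genus $g>1$.

\begin{theorem}[{\cite[Theorem I]{FP}}]\label{thm:FP}
Let $h$ be a hyperbolic metric on $S$. Every flat cone metric on $S$ with cone angles greater than $2\pi$ is isometric, by a map isotopic to the identity, to the dual metric of exactly one balanced cellulation of $(S,h)$.
\end{theorem}

This theorem is proved in flat $(2+1)$-spacetimes, which imposes two restrictions. The first is that $h$ has constant curvature. The second is that the cellulation is balanced, and most convex cellulations are not. Trivalent convex cellulations with $n$ faces depend on $8g-8+4n$ parameters, while the balanced ones depend on $6g-7+3n$. The aim of this article is to remove both restrictions.

Let $h$ be a smooth Riemannian metric on $S$ with curvature $K<0$. A \emph{convex cellulation} of $(S,h)$ is a decomposition into finitely many cells, with geodesic edges, in which all face angles are less than $\pi$. A \emph{weighted convex cellulation} carries in addition, at each vertex, positive weights on the edges leaving that vertex. They satisfy \eqref{eq:balance} and are considered up to a factor that depends on the vertex. No relation is required between the weights at the two ends of an edge. Every convex cellulation admits weights, and at a trivalent vertex they are unique.

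Each vertex now provides a Euclidean polygon up to scale, and we glue these polygons by similarities. The result is a \emph{similarity structure} on $S$, that is, a surface glued from finitely many Euclidean triangles by similarities. It has one cone point for each face $F$, with cone angle $2\pi+\int_F|K|$. We call it the \emph{dual structure}. It is defined up to isotopy. It comes from a flat metric exactly when the weights can be rescaled so that the cellulation is balanced. We say that a similarity structure has \emph{negative singular curvatures} if the cone angle at every vertex exceeds $2\pi$.

\begin{main}{I}[Alexandrov theorem for similarity surfaces, intrinsic version]\label{thmI}
Let $A$ be a similarity structure on $S$ with negative singular curvatures, and let $h$ be any metric of negative curvature on $S$. There is a unique weighted convex cellulation of $(S,h)$ whose dual structure is isomorphic to $A$ by a map isotopic to the identity.
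\end{main}

Thus Theorem~\ref{thmI} classifies all weighted convex cellulations of all closed oriented negatively curved surfaces. The classifying set does not involve $h$. Like a closed geodesic or a geodesic lamination, a weighted convex cellulation therefore has a canonical counterpart in every other negatively curved metric. The counterpart may have different combinatorics, but each face keeps its total curvature.

For hyperbolic metrics there is an extrinsic form. The isometry group of Minkowski space $\R^{2,1}$ is replaced in it by the similarity group $(\R_{>0}\times \mathrm{SO}_0(2,1))\ltimes\R^{2,1}$.

\begin{main}{I$'$}[Extrinsic version]\label{thmI'}
Let $A$ be as above, with set of cone points $V$, and let $\rho$ be the holonomy of a hyperbolic metric on $S$. Up to translations and positive homotheties, there is a unique continuous map from the universal cover of $S\setminus V$ to $\R^{2,1}$ such that:
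\begin{enumerate}
\item for some geodesic triangulation of $A$, it sends each triangle onto a spacelike triangle by an orientation-preserving similarity, and it is future-convex along each edge;
\item it is equivariant under a representation of $\pi_1(S\setminus V)$ in the similarity group whose $\mathrm{SO}_0(2,1)$-component is induced by $\rho$.
\end{enumerate}
\end{main}

Our second result does not mention weights.

\begin{main}{II}\label{thmII}
Let $\G$ and $\G'$ be convex cellulations of a negatively curved surface $(S,h)$.
\begin{enumerate}
\item \emph{(Cauchy theorem.)} If they are isotopic and have equal corresponding angles, then they coincide.
\item If their faces can be matched so that corresponding faces have equal total curvature, then they are joined by a path of convex cellulations along which each face moves continuously and keeps its total curvature.
\end{enumerate}
\end{main}

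Fillastre and Prosanov ask whether the cellulation of Theorem~\ref{thm:FP} minimizes a functional. It does, also in variable curvature. Let $d$ be a flat cone metric. Cut $(S,d)$ into convex polygons in any way, with arbitrary additional vertices. Assign equivariantly a point $y_Q$ of the universal cover of $(S,h)$ to each lifted polygon $Q$. The \emph{total length} of this assignment is
\[
\sum_e |e|\,\mathrm{dist}(y_Q,y_{Q'}),
\]
where $e$ runs over the edges in $S$, $|e|$ is its $d$-length, and $Q,Q'$ are the polygons on the two sides of a lift of $e$.

\begin{main}{III}\label{thmIII}
Theorem~\ref{thm:FP} holds for every metric $h$ of negative curvature. The balanced cellulation dual to $d$ has the least total length among all assignments as above.
\end{main}

\subsection{Sketch of the proof of Theorem~\ref{thmI} and related results}

We use the continuity method. We show that the number of cellulations dual to $A$ does not change when $A$ and $h$ vary. We then deform $h$ to a hyperbolic metric and $A$ to a flat metric, where this number is one by Theorem~\ref{thm:FP}. The deformation of $A$ uses Rivin's variational principle \cite{Riv}.

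The local step needs infinitesimal rigidity of a convex cellulation with fixed angles. For hyperbolic metrics this is due to Iskhakov \cite{Isk}. His proof, corrected and extended in \cite{FP}, finds a diagonally dominant matrix in the adjoint system. We apply the maximum principle directly to the angular velocities of the vertices, as one does with Weingarten's characteristic equation for smooth bendings. This works in variable curvature. Changes of combinatorics are controlled to first order by the secondary fans \cite{GKZ} of the dual polygons.

The main difficulty is compactness. A similarity surface has no lengths and no area, its straight lines may be incomplete, and there is no ambient spacetime with a cosmological time. So the estimates of \cite{FP} have no counterpart. Our argument uses only angles. Each geodesic ray of $A$ determines a nested family of half-planes in the universal cover of $(S,h)$. A face reaching far from its cone point would produce two rays that leave this point at an angle close to $\pi$ and have almost the same endpoint at infinity. A Gauss--Bonnet count shows, on the other hand, that two such rays form a uniform quasi-geodesic.

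Similarity surfaces, also called complex affine surfaces, were studied by Veech \cite{Vee}; see also \cite{DFG,ABW}. Our definition includes the existence of a geodesic triangulation. This is necessary for Theorem~\ref{thmI}, and it excludes, for example, surfaces containing a dilation cylinder of angle at least $\pi$.

Passing from balanced cellulations to arbitrary ones resembles Floater's use of non-symmetric weights in Tutte's embedding theorem \cite{Flo}. On negatively curved surfaces the corresponding results are due to Colin de Verdi\`ere \cite{CdV} and to Luo, Wu and Zhu \cite{LWZ}. They fix the combinatorics and use a different balance condition, which does not control angles or the curvature of faces. The smooth version of Theorem~\ref{thm:FP} is due to Trapani and Valli \cite{TV}. The total length in Theorem~\ref{thmIII} is a discrete form of the $1$-Schatten energy of \cite{BMS}.

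Recent work on the questions surveyed in \cite{FP} has changed the ambient geometry instead. See \cite{Pro,PSS} for anti-de Sitter spacetimes and \cite{Sch,DS} for hyperbolic manifolds. These works prescribe metrics or measured laminations in a space of constant curvature. We do not prove an analogue for similarity structures of the simultaneous uniformization theorem of \cite{FP}.

\section{Background}

We write $\Gamma=\pi_1S$, and $X$ for the universal cover $\tilde S$ with the lift of $h$. The rotation by $\pi/2$ is denoted by $J$. Lifts to $\tilde S$ carry a tilde.

\subsection{Similarity surfaces}

Fix a finite set $V\subset S$. All triangulations have vertex set $V$, and may have loops and multiple edges. For a triangulation $T$, let $\Ang(T)$ be the set of assignments of positive angles to the corners, with sum $\pi$ in each triangle and with sum $\theta_v>2\pi$ around each $v\in V$. It is an open convex subset of an affine space. Each $\alpha\in\Ang(T)$ defines a similarity structure $A(\alpha)$ with negative singular curvatures, and every such structure arises in this way. By Euler's formula,
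\begin{equation}\label{eq:total}
\sum_v(\theta_v-2\pi)=2\pi(2g-2).
\end{equation}

Straight segments and angles make sense in $A$. The directions at $v$ form a circle of length $\theta_v$. A triangulation is \emph{geodesic} if its edges are straight. A geodesic triangulation $T'$ of $A(\alpha)$ persists when $\alpha$ is perturbed, as one sees by developing the strip of triangles crossed by each edge. Its angles depend smoothly on $\alpha$. By symmetry, this gives a local diffeomorphism between $\Ang(T)$ and $\Ang(T')$.

Let $\Delta\subset\tilde A$ be a disk with piecewise straight boundary and interior angles $\beta_i$. Cutting it into triangles gives the Gauss--Bonnet formula
\begin{equation}\label{eq:GB}
\sum_i(\pi-\beta_i)=2\pi+\sum_{v\in \mathrm{int}\,\Delta}(\theta_v-2\pi).
\end{equation}
A \emph{geodesic} of $\tilde A$ is a piecewise straight path that bends only at cone points, and makes there an angle at least $\pi$ on both sides. By \eqref{eq:GB}, no disk is bounded by one or two geodesic arcs. Hence geodesics are embedded, and \emph{two geodesics have connected intersection}. Every geodesic can be prolonged through any triangle and through any cone point. A \emph{ray} is a geodesic prolonged in this way infinitely many times.

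\subsection{Convex polygons in negative curvature}

A \emph{left-turning loop} is a closed path in the unit tangent bundle of $X$, made of finitely many forward geodesic motions and counterclockwise rotations, with total rotation $\theta>0$. The unit tangent bundle retracts to a fiber, so the loop has a degree $m$. Let $\mathrm{wind}$ be the winding number function of its projection to $X$. Stokes' formula for the connection form of a unit vector field gives
\begin{equation}\label{eq:turn}
\theta=2\pi m+\int_X \mathrm{wind}\cdot|K|.
\end{equation}

\begin{lemma}\label{lem:loop}
We have $m\ge1$. If $m=1$ and $\theta>2\pi$, the loop runs once through the directions of the support lines of a compact convex polygon with non-empty interior.
\end{lemma}

\begin{proof}
Start the loop at any of its vectors, and let $\lambda$ be the geodesic tangent to this vector. Foliate $X$ by the geodesics orthogonal to a geodesic perpendicular to $\lambda$. Let $\tau$ be a coordinate on the space of leaves that vanishes on $\lambda$ and increases to the left. Let $\psi$ be the angle from the leaves to the vector of the loop, lifted continuously from the initial value $0$.

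During a geodesic motion, $\psi$ lies in $\pi\mathbb Z$ either always or never. During a rotation it increases. So once $\psi$ exceeds a multiple of $\pi$, it does not return to it. As $\theta>0$, this gives $m\ge1$.

The derivative of $\tau$ during a motion has the sign of $\sin\psi$. If $m=1$, then $\tau$ first rises from $0$ and then falls back to $0$. Thus the projected curve lies to the left of each of its tangent lines. It is therefore contained in the boundary of the intersection $F$ of these half-planes. If $\theta>2\pi$, the curve winds around some point by \eqref{eq:turn}. So $F$ is a compact polygon with interior. The curve goes around it only once, since $\tau$ rises and falls only once.
\end{proof}

For a unit vector $n$ at $x\in X$, let $H(n)$ be the closed half-plane into which $n$ points, bounded by the geodesic through $x$ orthogonal to $n$. We parametrize the support lines of a convex polygon $F$ by the total rotation. This identifies them with a circle of length $2\pi+\int_F|K|$. For $\xi$ in this circle, $H_F(\xi)$ denotes the outer half-plane of the corresponding support line.

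\begin{lemma}\label{lem:support}
If both arcs between $\xi$ and $\eta$ have length at least $\pi$, then $H_F(\xi)$ and $H_F(\eta)$ are disjoint.
\end{lemma}

\begin{proof}
Suppose that the two support lines meet at a point $z$. Enlarge $F$ by replacing the boundary arc facing $z$ with the two tangent segments to $z$. The rotation along that arc is replaced by a rotation of less than $\pi$ at $z$. The total rotation does not decrease, because the polygon grows. So one of the two arcs has length less than $\pi$, a contradiction. Hence the lines are disjoint. Each of them touches $F$, so each lies on the inner side of the other, and the outer half-planes are disjoint.
\end{proof}

\subsection{Realizations}

We now write the duality as a system of equations. Let $T$ be a geodesic triangulation of $A$. The unknowns, all $\Gamma$-equivariant, are:
\begin{itemize}
\item for each triangle $t$ of $\tilde T$, a point $x_t\in X$ and an orientation-preserving isometry $n_t$ from the circle of directions of $t$ to the unit circle of $T_{x_t}X$;
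\item for each edge $e$, a real number $\ell_e$.
\end{itemize}
Let $u_{t,e}$ be the image under $n_t$ of the outer normal to the side $e$ of $t$. Let $\phi_s$ be the geodesic flow. For each edge $e$, with adjacent triangles $t$ and $t'$, we require
\begin{equation}\label{eq:edge}
u_{t',e}=-\phi_{\ell_e}(u_{t,e}).
\end{equation}
Equivalently, $x_{t'}$ and $n_{t'}$ are obtained from $x_t$ and $n_t$ by parallel transport over a distance $\ell_e$ in the direction $u_{t,e}$. If $T$ has $E$ edges, it has $2E/3$ triangles. So there are $3E$ scalar equations in $3E$ unknowns.

\begin{defi}
A \emph{realization} of $A$ in $(S,h)$ is a geodesic triangulation $T$ together with a solution of \eqref{eq:edge} in which all $\ell_e\ge0$. Two realizations are \emph{equivalent} if they agree after the edges with $\ell_e=0$ are erased.
\end{defi}

\begin{lemma}\label{lem:real}
Erasing the edges with $\ell_e=0$ from a realization leaves a decomposition $\Pc$ of $A$ into convex polygons with all angles less than $\pi$. Equivalence classes of realizations correspond bijectively to weighted convex cellulations of $(S,h)$, equipped with an isomorphism from $A$ to the dual structure that is isotopic to the identity.
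\end{lemma}

\begin{proof}
Going counterclockwise around $v\in\tilde V$ produces a left-turning loop with total rotation $\theta_v$. Let $m_v$ be its degree. The geodesic map from the dual graph of $\tilde T$ to $X$ extends to an equivariant map $\tilde S\to X$. The induced map $S\to S$ is homotopic to the identity, so it has degree one. Summing \eqref{eq:turn} over $V$ gives
\[
\sum_v\theta_v=2\pi\sum_v m_v+2\pi(2g-2).
\]
By \eqref{eq:total} and Lemma~\ref{lem:loop}, all $m_v$ equal $1$, and the loop of $v$ bounds a convex polygon $F_v$ with interior.

Glue the triangles of $T$ along the edges with $\ell_e=0$. The resulting pieces have no interior vertices. Their corner angles are exterior angles of the polygons $F_v$, hence less than $\pi$. By the Gauss--Bonnet formula each piece has positive Euler characteristic. So it is a disk, and therefore a convex polygon.

Map the cellulation dual to $\Pc$ to $S$, sending the cell of $v$ homeomorphically onto $F_v$ in the universal cover. Adjacent cells lie on opposite sides of their common edge. The angles at a vertex are the exterior angles of a polygon of $\Pc$, so they add up to $2\pi$. The map is thus a covering of degree one. It is a homeomorphism homotopic, hence isotopic, to the identity. We obtain a convex cellulation, weighted by the side lengths of the polygons of $\Pc$, whose dual structure is $A$.

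Conversely, given a cellulation and an isomorphism, lift the isomorphism equivariantly, triangulate the dual polygons by diagonals, and put $\ell_e=0$ on the diagonals.
\end{proof}

In this construction, the circle of directions at $v$ is identified with the circle of support lines of $F_v$. If the direction $\xi$ at $v$ lies in the triangle $t$, then
\begin{equation}\label{eq:H}
H_{F_v}(\xi)=H(n_t(\xi)).
\end{equation}

\section{Proof of Theorem~\ref{thmI}}

\subsection{A Euclidean interlude}

\begin{lemma}\label{lem:flat}
Let $A$ have negative singular curvatures. There is a geodesic triangulation $T$ of $A$ such that $\Ang(T)$ contains the angles of a flat cone metric with the same cone angles as $A$.
\end{lemma}

\begin{proof}
For an edge $e$, let $\varphi_e$ be the sum of the two angles opposite to $e$. The two triangles at $e$ are distinct, since a self-folded triangle has a vertex with cone angle less than $\pi$. If $\varphi_e>\pi$, they form a convex quadrilateral. Flipping $e$ then strictly increases the least of their six angles \cite[Chapter 9]{BCKO}. So the list of all angles, arranged in increasing order, increases lexicographically.

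Consider the triangulations obtained from a given one by such flips. Record each of them by its angles and its combinatorial type, with labeled vertices. There are finitely many types, and the angles are bounded below. So the records have compact closure. Choose a point of the closure with lexicographically greatest list. It satisfies $\varphi_e\le\pi$ for all $e$, since otherwise we could flip the nearby records and pass to the limit. Let $T$ be one of our triangulations with the type of this point. We have found $\alpha^0\in\Ang(T)$ with the cone angles of $A$ and with all $\varphi_e\le\pi$.

The rest is Rivin's argument \cite{Riv}. Consider the compact polytope of non-negative angles, with sum $\pi$ in each triangle, that have the same $\varphi_e$ as $\alpha^0$. The cone angles $\theta_v=\sum_{e\ni v}(\pi-\varphi_e)$ are constant on it. Let $\alpha$ maximize on this polytope the sum over all corners of
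\[
\Lambda(x)=-\int_0^x\log(2\sin y)\,dy .
\]

Suppose that some angle of $\alpha$ vanishes, and move a fraction $\varepsilon$ of the way to $\alpha^0$. A triangle with exactly one zero angle contributes a positive multiple of $\varepsilon\log(1/\varepsilon)$, up to $O(\varepsilon)$. A non-degenerate triangle contributes $O(\varepsilon)$. So does a triangle with angles $(0,0,\pi)$, where the logarithmic terms cancel. By maximality, all degenerate triangles are of the last kind. Opposite an angle $\pi$ we have $\varphi_e=\pi$, and the angle on the other side of $e$ is zero. Following such edges, we find a cycle of $k$ degenerate triangles, with two corners selected in each, such that the selected angles have sum $k\pi$ on the whole polytope. This is impossible at $\alpha^0$.

So all angles of $\alpha$ are positive. By Lagrange multipliers, the angle of $t$ opposite to $e$ has sine $c_tL_e$, for some positive numbers $c_t$ and $L_e$. By the law of sines, the lengths $L_e$ define the required flat metric.
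\end{proof}

\subsection{Counting realizations}

Let $h_s$ be a smooth family of negatively curved metrics, with $s$ in an open interval $I$. Let $T_0$ be a triangulation and put $B=\Ang(T_0)\times I$. A \emph{realization at} $b=(\alpha,s)\in B$ is a realization of $A(\alpha)$ in $(S,h_s)$. The next two propositions are proved in Sections~\ref{sec:rig} and~\ref{sec:comp}.

\begin{prop}\label{prop:local}
Consider a class of realizations at $b_0$, with decomposition $\Pc$. Let $T$ be a triangulation of $\Pc$ by diagonals. The corresponding solution of \eqref{eq:edge} has a locally unique continuation to $b$ near $b_0$. This continuation is smooth. Its lengths $\ell^T_e(b)$ have the following properties at $b_0$.
\begin{enumerate}
\item The differentials $d\ell^T_e$, for $e$ a diagonal, are linearly independent.
\item There is a tangent vector $\dot b$ such that $d\ell^T_e(\dot b)>0$ for all diagonals $e$ of $T$, while every other triangulation $T'$ of $\Pc$ has a diagonal $e'$ with $d\ell^{T'}_{e'}(\dot b)<0$.
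\end{enumerate}
\end{prop}

\begin{prop}\label{prop:compact}
Let $b_k\to b$ in $B$, and choose a realization at each $b_k$. Along a subsequence, the triangulations are the continuations of one geodesic triangulation at $b$, and the realizations converge to a realization at $b$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmI}]
By the two propositions, there are finitely many realizations at each $b$. Let $N(b)$ be the number of their classes. We show that $N$ is constant on $B$.

Fix $b_0$ and a small ball $U$ around it. For $b\in U$, every realization at $b$ is the continuation of a realization at $b_0$. Its edges of length zero are diagonals of the corresponding $\Pc$. Therefore all realizations equivalent to it are continuations from the same class at $b_0$. We can thus write $N(b)=\sum_{\G}N_\G(b)$, where $\G$ runs over the classes at $b_0$ and $N_\G$ counts the classes that continue $\G$.

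Fix $\G$. Let $Z\subset U$ be the set where, for some triangulation $T$ of $\Pc$, two of the $\ell_e^T$ vanish. By Proposition~\ref{prop:local}(1), $Z$ is a finite union of closed submanifolds of codimension two. So $U\setminus Z$ is open, dense and connected.

We claim that $N_\G$ is locally constant on $U\setminus Z$. Near a point $b$ of this set, a solution with a negative length keeps a negative length, and a solution with all lengths positive keeps this property. The remaining classes at $b$ have exactly one quadrilateral. Such a class has two triangulations $T,T'$, with diagonals $e,e'$. A solution with $\ell_e=0$ can be retriangulated, so by local uniqueness $\ell^T_e$ and $\ell^{T'}_{e'}$ have the same zero set near $b$. By Proposition~\ref{prop:local} applied at $b$, this set is a hypersurface, and the two functions have opposite signs on each side of it. So the class continues to exactly one class at every nearby point. This proves the claim.

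By Proposition~\ref{prop:local}(2), $N_\G=1$ on a non-empty open subset of $U$, and hence on $U\setminus Z$. Consequently $N=N(b_0)$ on a dense open subset of $U$. The same holds around every point of $U$, so $N$ is locally constant. As $B$ is convex, $N$ is constant.

Now let $A$ and $h$ be given. Write $h=e^{2f}h_0$ with $h_0$ hyperbolic, and put $h_s=e^{2sf}h_0$. The curvature form of $h_s$ is affine in $s$, so it is negative on an open interval containing $[0,1]$. Take for $T_0$ the triangulation of Lemma~\ref{lem:flat}. Then $B$ contains both $(A,h)$ and a pair $(d,h_0)$ with $d$ flat. A weighted cellulation whose dual structure is that of $d$ is balanced by the $d$-lengths. An isometry of $d$ isotopic to the identity is a conformal automorphism of $S$ isotopic to the identity, hence trivial. So $N=1$ at $(d,h_0)$, by Theorem~\ref{thm:FP} and Lemma~\ref{lem:real}. Therefore $N=1$ at $(A,h)$, and Lemma~\ref{lem:real} completes the proof.
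\end{proof}

\subsection{Infinitesimal rigidity}\label{sec:rig}

In this section we prove Proposition~\ref{prop:local}. We linearize \eqref{eq:edge} with $h$ fixed. Let $\dot x_t\in T_{x_t}X$ be the velocity of $x_t$, let $\omega_{t,e}Ju_{t,e}$ be the covariant derivative of $u_{t,e}$, and put
\[
a_{t,e}=\la\dot x_t,Ju_{t,e}\ra .
\]
The differences of the three numbers $\omega_{t,e}$ in a triangle give the variations of its angles. Let $j$ be the normal component of the Jacobi field along the geodesic leaving $x_t$ in the direction $u_{t,e}$. The linearized equations are
\begin{gather}
j''=|K|\,j,\qquad (j,j')(0)=(a_{t,e},\omega_{t,e}),\qquad (j,j')(\ell_e)=(-a_{t',e},\omega_{t',e}),\label{eq:jacobi}\\
\dot\ell_e=-\la\dot x_t,u_{t,e}\ra-\la\dot x_{t'},u_{t',e}\ra .\label{eq:length}
\end{gather}
For a diagonal, \eqref{eq:jacobi} reduces to
\begin{equation}\label{eq:diag}
a_{t,e}=-a_{t',e},\qquad \omega_{t,e}=\omega_{t',e}.
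\end{equation}

\begin{lemma}\label{lem:rigid}
At a realization, a solution of the linearized equations that does not change the angles is zero.
\end{lemma}

\begin{proof}
By the hypothesis and \eqref{eq:diag}, $\omega$ takes a single value $\omega_Q$ on each polygon $Q$ of $\Pc$. Choose a scale on $Q$. In each of its triangles we have $\sum_e|e|\,u_{t,e}=0$, and so $\sum_e|e|\,a_{t,e}=0$. When we add these relations the diagonals cancel, which leaves
\begin{equation}\label{eq:sum}
\sum_{e\subset\partial Q}|e|\,a_{t,e}=0 .
\end{equation}
Choose $Q$ with $\omega_Q$ maximal, and suppose that $\omega_Q>0$. By \eqref{eq:sum}, some side $e$ of $Q$ has $a_{t,e}\ge0$. For this side, $j(0)\ge0$ and $j'(0)>0$, so $j'$ is strictly increasing. As $\ell_e>0$, the polygon across $e$ has a larger value of $\omega$, a contradiction. The same argument applies to the opposite solution. Hence $\omega=0$.

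On an edge of positive length we now have $\int(j'^2+|K|j^2)=[jj']_0^{\ell_e}=0$. So $a_{t,e}=0$ on all sides of all polygons. If $a_{t,e}$ vanishes on two sides of $t$, then $\dot x_t=0$. Removing the ears of each triangulated polygon one at a time, and using \eqref{eq:diag}, we get $\dot x_t=0$ for all $t$. Finally $\dot\ell_e=0$ by \eqref{eq:length}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The system \eqref{eq:edge} is square and depends smoothly on $b$. Lemma~\ref{lem:rigid} and the implicit function theorem give the continuation.

For a polygon $Q$, choose a scale and identify its plane with $T_{x_t}X$ by means of $n_t$. This identification is the same for all $t\subset Q$. The first relation in \eqref{eq:diag} says that the $\dot x_t$ are the gradients of a continuous function $z_Q$ on $Q$ that is affine on each triangle. By \eqref{eq:length}, for a diagonal we have $\dot\ell_e=\la\dot x_{t'}-\dot x_t,u_{t,e}\ra$. This is the jump of the normal derivative of $z_Q$ across $e$.

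Any choice of functions $z_Q$ occurs for some variation of the angles. Indeed, it defines the $\dot x_t$. Put $\omega_{t,e}=0$ on the diagonals. On each other edge, solve $j''=|K|j$ with the prescribed values at $0$ and $\ell_e$, and read off $\omega_{t,e}$ and $\omega_{t',e}$ from \eqref{eq:jacobi}. The differences of the $\omega_{t,e}$ define a tangent vector to $\Ang(T)$, and hence a tangent vector $\dot b$. Since the dual graph of a triangulated polygon is a tree, the jumps of $z_Q$ across the diagonals can be chosen freely. This proves (1).

For (2), choose all the jumps positive, and let $\dot b$ be the resulting vector. Let $T'$ be another triangulation of $\Pc$. By \eqref{eq:diag}, the $\omega_{t,e}$ are the angular velocities of the sides and diagonals of $Q$ under an infinitesimal motion of its vertices that realizes the change of shape $\dot b$. Give the diagonals of $T'$ their angular velocities under the same motion. Let $z'_Q$ be affine on the triangles of $T'$ and equal to $z_Q$ at the vertices, and use its gradients as velocities. The numbers $a_{t,e}$ and $\omega_{t,e}$ on the sides of $Q$ do not change. So, with $\dot\ell$ given by \eqref{eq:length}, we have the linearized solution for $T'$ in the direction $\dot b$.

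Suppose that no jump of any $z'_Q$ is negative. Then $z_Q$ and $z'_Q$ are both convex, so both are the convex envelope of their common values at the vertices. Since $z_Q$ bends along every diagonal of $T$, this forces $T'=T$.
\end{proof}

\subsection{Compactness}\label{sec:comp}

In this section we prove Proposition~\ref{prop:compact}. Let $b$ range over a compact subset of $B$. The letters $c$ and $C$ denote positive constants that depend only on this subset. After rescaling the metrics, we may assume $-C\le K\le-1$. Choose $\delta>0$ such that all cone angles are at least $2\pi+2\delta$ and all angles of $T_0$ are at most $\pi-2\delta$.

The triangulation $T_0$ is drawn on $S$ once and for all. So paths in $\tilde A$ are also paths in $X$, and the triangles of $\tilde T_0$ have bounded diameter in $X$. We write $|xy|$ for the distance in $X$, and $(x|y)_o=\frac12(|ox|+|oy|-|xy|)$ for the Gromov product.

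\subsubsection{Almost straight lines}

A \emph{$\delta$-line} is a path in $\tilde A$ that is a geodesic except possibly at one cone point, where both angles are at least $\pi-\delta$.

\begin{lemma}\label{lem:qg}
A compact $\delta$-line whose endpoints $p,q$ lie on edges of $\tilde T_0$ meets at most $C(|pq|+1)$ edges of $\tilde T_0$.
\end{lemma}

\begin{proof}
Call the path $\gamma$. It is embedded, because two geodesics that leave a point in different directions do not meet again.

We first show that $\gamma$ meets each edge $\sigma$ in a connected set. Otherwise the exceptional point $v$ of $\gamma$ is not on $\sigma$, and the two halves of $\gamma$ bound a geodesic triangle together with a piece of $\sigma$. The angle of this triangle at $v$ is at least $\pi-\delta$. By \eqref{eq:GB}, it has no cone point in its interior. But the angles of $T_0$ are at most $\pi-2\delta$, so some edge of $\tilde T_0$ enters the triangle at $v$. This edge cannot meet the two halves of $\gamma$ again, and it cannot meet the interior of $\sigma$. So it ends at an interior cone point, a contradiction.

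Join $p$ to $q$ by an embedded path $\gamma'$ in the $1$-skeleton, made of $M\le C(|pq|+1)$ edges or parts of edges. We choose points $p=p_0,\dots,p_m=q$ that occur in this order on both paths. If both paths leave $p_i$ along the same edge in the same direction, $p_{i+1}$ is the end of their common segment in that edge. Otherwise, $p_{i+1}$ is the first point of $\gamma'$ after $p_i$ that lies on $\gamma$ after $p_i$. By the previous paragraph, $m\le2M$.

In the second case, the arcs $\gamma_i\subset\gamma$ and $\gamma'_i\subset\gamma'$ from $p_i$ to $p_{i+1}$ bound a disk $\Delta$. Let $M_i$ be the number of segments of $\gamma_i'$, so that $\sum M_i\le3M$. By \eqref{eq:GB}, $\Delta$ has at most $CM_i$ interior cone points.

Let $x$ be an interior point of $\gamma_i$ that is a cone point or a transverse crossing with an edge. Some edge enters $\Delta$ at $x$. At a cone point this holds because the angle of $\Delta$ is at least $\pi-\delta$. This edge meets $\gamma$ only at $x$. So it either reaches $\gamma_i'$ or ends at an interior cone point of $\Delta$. As the degrees are bounded, there are at most $CM_i$ such edges, and hence at most $CM_i$ such points $x$. Summing over $i$ proves the lemma.
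\end{proof}

Thus a $\delta$-line, parametrized by the number of edges it has met, is a quasi-geodesic of $X$ with uniform constants. By the Morse lemma \cite[III.H.1.7]{BH}, it stays within a uniform distance of a geodesic of $X$. Suppose that two rays from a cone point $v$ form a $\delta$-line. Then they converge to points $\eta_\pm\in\partial_\infty X$, and
\begin{equation}\label{eq:morse}
(\eta_+|\eta_-)_v\le C .
\end{equation}

\subsubsection{Bounding the faces}

\begin{lemma}\label{lem:nested}
Fix a realization. A ray that leaves $v\in\tilde V$ in the direction $\xi$ converges to a point at infinity of $H_{F_v}(\xi)$.
\end{lemma}

\begin{proof}
To a piece of the ray that lies in a triangle $t$ of $\tilde T$ and has direction $\zeta$, attach the half-plane $H(n_t(\zeta))$. If the piece runs along an edge, the two adjacent triangles give the same half-plane. By \eqref{eq:H}, the first half-plane is $H_{F_v}(\xi)$. We claim that the half-planes decrease along the ray.

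Suppose that the ray crosses an edge $e$ from $t$ to $t'$. If $\ell_e=0$, nothing changes. Otherwise, the two boundary lines cross the segment $[x_t,x_{t'}]$ at its ends and at equal angles. They are disjoint, because a geodesic triangle in $X$ has angle sum less than $\pi$. Since $\la n_t(\zeta),u_{t,e}\ra>0$, the second half-plane lies in the first.

Suppose that the ray passes through a cone point $w$. Let $\zeta_-$ and $\zeta_+$ be its backward and forward directions at $w$. The half-plane before $w$ is the closure of the complement of $H_{F_w}(\zeta_-)$. The half-plane after $w$ is $H_{F_w}(\zeta_+)$. They are nested by Lemma~\ref{lem:support}. This proves the claim.

Hence $x_t\in H_{F_v}(\xi)$ for all triangles $t$ that contain a piece of the ray. By equivariance, $x_t$ is within a bounded distance of $t$, where the bound may depend on the realization. So these points have the same limit as the ray.
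\end{proof}

\begin{lemma}\label{lem:far}
Put $\beta=(\pi-\delta)/2$. Let $F\subset X$ be a convex polygon, let $o\in X$, and let $y$ be a point of $F$ farthest from $o$, at distance $D$. Let $\xi_*$ be the support line at $y$ orthogonal to $[o,y]$. Then $(z|y)_o\ge D-C$ for all $z\in H_{F}(\xi_*\pm\beta)$.
\end{lemma}

\begin{proof}
By symmetry we consider only $\xi_*+\beta$. Put $s_0=\log2+2\beta/\cos\beta$. We may assume $D>s_0+2$. Walk along $\partial F$ from $y$, with arc length $s$, until the total rotation reaches $\beta$, at a point $y'$. Let $r$ be the distance to $o$, and let $\varphi$ be the angle from $\nabla r$ to the outer normal. Initially $r=D$ and $\varphi=0$.

For $s\le s_0+1$ we have $r\ge1$. So the geodesic curvature $k$ of the circles centered at $o$ satisfies $1\le k\le C$ there. Along the sides,
\[
r'=-\sin\varphi,\qquad \varphi'=-k\cos\varphi .
\]
At the corners $\varphi$ increases, by at most $\beta$ in total. Hence $-\pi/2<\varphi\le\beta$. The function $W=r+\log(1-\sin\varphi)$ satisfies
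\[
W'=-\sin\varphi+k(1+\sin\varphi)\ge1
\]
along the sides. At the corners it drops by at most $2\beta/\cos\beta$ in total. Since $W(0)=D$ and $W\le D+\log2$, the walk ends at some $s\le s_0$. In particular $|yy'|\le s_0$.

Along the sides we also have $(\operatorname{artanh}\sin\varphi)'=-k\ge-C$. Together with $\varphi\le\beta$, this gives $|\varphi|\le\pi/2-c$ at the end of the walk. So for $z\in H_F(\xi_*+\beta)$ with $z\neq y'$, the angle at $y'$ between $o$ and $z$ is at least $c$. Comparison with the hyperbolic plane gives $|oz|\ge|oy'|+|y'z|-C$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:bound}
In every realization, $F_v$ lies in the ball of radius $C$ around $v$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:far} to $F=F_v$ and $o=v$. Take rays from $v$ in the directions $\xi_*\pm\beta$. They form a $\delta$-line. By Lemma~\ref{lem:nested}, their endpoints $\eta_\pm$ are limits of points of $H_{F_v}(\xi_*\pm\beta)$. By Lemma~\ref{lem:far} and the Gromov hyperbolicity of $X$, we get $(\eta_+|\eta_-)_v\ge D-C$. Now \eqref{eq:morse} bounds $D$.
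\end{proof}

\subsubsection{Convergence of the triangulations}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Consider one of the realizations, with triangulation $T$. If $v$ and $w$ are joined by an edge of $\tilde T$, then $F_v$ meets $F_w$. So $|vw|\le C$ by Lemma~\ref{lem:bound}. By Lemma~\ref{lem:qg}, each edge of $\tilde T$ meets at most $C$ edges of $\tilde T_0$.

Next we bound the angles of $T$. If $F_v$ has an interior angle $\vartheta$, it lies in a sector of angle $\vartheta$ and radius $C$. Thus $2\delta\le\int_{F_v}|K|\le C\vartheta$. Each angle of $T$ at $v$ is at most an exterior angle of $F_v$. So all angles of $T$ are at most $\pi-c$.

A triangle $t$ of $\tilde T$ overlaps at most $C$ triangles of $\tilde T_0$. Develop them in a chart of $t$. Their shapes lie in a compact set, and they are connected through common edges. So their sizes are comparable. Each side of $t$ is either an edge of $\tilde T_0$, or starts by crossing one of these triangles from a vertex to the opposite side. Hence all three sides of $t$ have length comparable to this common size. The largest angle of $t$ lies in $[\pi/3,\pi-c]$. By the law of sines, all angles of $T$ are at least $c$.

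Pass to a subsequence along which each edge $e$ of $T$ crosses a fixed strip of triangles of $T_0$. The developed strips converge. The points where $e$ crosses edges of $T_0$ are at distance at least $c|e|$ from the ends of $e$. By the angle bound, a disk of radius $c|e|$ around such a point, with a smaller $c$, lies in the two triangles of $T$ adjacent to $e$ and contains no cone point. So the crossing points stay away from the ends of the crossed edges. Therefore $e$ converges to a straight arc at $b$ with no cone point in its interior.

The limit arcs are isotopic to the edges of $T$. They are disjoint, since a crossing would persist near $b$. So they form a geodesic triangulation at $b$. Finally, the $x_t$ and $\ell_e$ are bounded by Lemma~\ref{lem:bound}. After a further extraction, $x_t$, $n_t$ and $\ell_e$ converge. The limit solves \eqref{eq:edge} and has all $\ell_e\ge0$.
\end{proof}

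\section{Proofs of Theorems~\ref{thmI'}, \ref{thmII} and \ref{thmIII}}

\subsection{Polyhedral surfaces in Minkowski space}

\begin{proof}[Proof of Theorem~\ref{thmI'}]
Identify $X$ with the future unit hyperboloid. Given a map as in the statement, let $x_t$ be the future unit normal to the image of $t$. Let $n_t$ be the induced map on directions, with values in $x_t^\perp=T_{x_t}X$. The kernel of $\pi_1(S\setminus V)\to\Gamma$ acts by translations and positive homotheties. So $x_t$ and $n_t$ descend to $\tilde S$, where they are $\rho$-equivariant. The planes of two adjacent triangles differ by a boost around their common edge. This is equation \eqref{eq:edge}, and future convexity means $\ell_e\ge0$. We obtain a realization.

Conversely, take a realization. The universal cover of $S\setminus V$ has a flat metric compatible with $A$, unique up to scale. With respect to this metric, each $n_t$ extends to a linear isometry onto $x_t^\perp$. By \eqref{eq:edge}, these isometries agree on vectors tangent to common edges. So they define a closed $\R^{2,1}$-valued $1$-form, and its primitive has the required properties. Equivalent realizations give the same form. The result now follows from Theorem~\ref{thmI}, in the form $N=1$.
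\end{proof}

\subsection{Angles and face curvatures}

\begin{proof}[Proof of Theorem~\ref{thmII}]
For (1), choose weights on $\G$. Condition \eqref{eq:balance} depends only on the angles, so the same numbers are weights on $\G'$. The two dual structures are then isotopic. By Theorem~\ref{thmI}, $\G=\G'$.

For (2), choose weights on both cellulations. After an isotopy, the dual structures have the same cone points and the same cone angles. By Lemma~\ref{lem:flat}, each of them is joined to a flat metric by a segment in some $\Ang(T)$, along which the cone angles are constant. Flat metrics with given cone angles, up to scale and isotopy relative to $V$, are parametrized by the Teichm\"uller space of $(S,V)$ \cite{Tro}, which is connected. So the two structures are joined by a path with constant cone angles. Apply Theorem~\ref{thmI} along this path. By uniqueness and Proposition~\ref{prop:compact}, the faces $F_v$ vary continuously in the Hausdorff topology. Their total curvatures $2\pi-\theta_v$ are constant.
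\end{proof}

\subsection{The total length}

\begin{proof}[Proof of Theorem~\ref{thmIII}]
Apply Theorem~\ref{thmI} to the similarity structure of $d$, and weight each edge by the $d$-length of its dual edge. This gives the first statement.

Let $(x_Q,n_Q)$ be the resulting realization, and let $(y_Q)$ be any assignment. Subdividing polygons does not change the total length. So we may assume that both are defined on the same subdivision. Move each $x_Q$ to $y_Q$ along a geodesic at constant speed, with initial velocity $\dot x_Q$. The distance in $X$ is convex, so the total length is convex along this path.

Let $e$ separate $Q$ from $Q'$, and let $u_{Q,e}$ be the image under $n_Q$ of the outer normal to $e$. The right derivative of the distance between the two points is at least
\[
-\la\dot x_Q,u_{Q,e}\ra-\la\dot x_{Q'},u_{Q',e}\ra .
\]
If $x_Q\ne x_{Q'}$, this is the first variation formula. If $x_Q=x_{Q'}$, then $u_{Q',e}=-u_{Q,e}$ and the derivative equals $|\dot x_{Q'}-\dot x_Q|$. Multiply by $|e|$ and sum over the edges. The lower bound vanishes, because $\sum_{e\subset\partial Q}|e|\,u_{Q,e}=0$ for each $Q$. By convexity, the total length of $(y_Q)$ is at least that of the balanced cellulation.
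\end{proof}

\end{document}
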